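\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{problem}{Problem}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}

\begin{document}
\title{On Level-1 Fourier Weight and Gaussian Stop-Loss Domination:
A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A theorem of Yu states that, among Boolean functions of a given sufficiently
small mean, Hamming balls maximize the level-$1$ Fourier weight in the limit
of growing dimension. It rests on the inequality $\E(S-t)_+<\E(Z-t)_+$ for a
normalized Rademacher sum $S$, a standard Gaussian $Z$, and all $t$ beyond a
universal threshold. We give a short proof of this inequality for all
$t\ge20$. We pass to extremal coefficients and use one
integration-by-parts identity twice. No exponential tilting, Berry--Esseen
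theorem, or Stein-factor bounds are needed.
\end{abstract}

\section{Introduction}

How large can the linear part of a Boolean function with a prescribed mean
be? This is a basic question of discrete Fourier analysis. In coding theory it
appears as the problem of Ahlswede and Katona \cite{AK} of finding a code of
given size with the least average distance.

Let $\mathbf X=(X_1,\ldots,X_n)$ be uniform on $\{\pm1\}^n$. For
$f:\{\pm1\}^n\to\{0,1\}$, put
\[
\hat f_i:=\E[f(\mathbf X)X_i],\qquad
\mathbf W_1[f]:=\sum_{i=1}^n\hat f_i^{\,2}.
\]
For dyadic $a\in[0,1]$, let $W(a)$ be the supremum of $\mathbf W_1[f]$ over
all $n$ and all such $f$ with $\E f=a$. For other $a$, the value $W(a)$ is
defined by continuity (see Section~\ref{sec:fourier}). Let $Z$ be a standard
Gaussian variable, with density $\phi$, distribution function $\Phi$, and tail
$\overline\Phi=1-\Phi$, and set
\[
J(a):=\phi(\Phi^{-1}(a))^2 .
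\]
Hamming balls show that $W(a)\ge J(a)$, while Chang's lemma
\cite{Chang,ODonnell} gives $W(a)\le2a^2\ln(1/a)$. The two bounds are
asymptotically equivalent as $a\to0$. At the densities $1/2$, $1/4$, and
$1/8$, the optimal sets are subcubes, by results of Alth\"ofer and Sillke
\cite{AS}, of Fu, Wei, and Yeung \cite{FWY}, and of Fang and Huang \cite{FH},
respectively.

The main theorem of Yu \cite{Yu} is the exact identity $W(a)=J(a)$ for all
sufficiently small $a$. It is deduced from the stop-loss comparison
$\E(S-t)_+<\E(Z-t)_+$, where $S$ is a Rademacher sum of variance one, $t$ is
large, and $u_+:=\max\{u,0\}$. The difficulty is that no loss can be afforded,
since $S$ may be arbitrarily close to Gaussian. In particular, the tail
comparisons of \cite{BD,Pinelis}, which carry a factor larger than one, do not
suffice.

The proof in \cite[Sec.~II]{Yu}, which is the only one we know of, tilts $S$
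exponentially. It establishes a second-order normal approximation for test
functions with a kink, using Stein-factor bounds up to the third derivative
and the Berry--Esseen theorem. It then bounds four parameters of the tilted
sum by the deficit in the log-moment generating function, and treats large and
small deficits separately.

\subsection{Our Contributions}

\begin{enumerate}
\item We give a short, self-contained proof of the stop-loss comparison, and
hence of Yu's theorem, including the strict inequalities. Stein's equation
writes $\E(S-t)_+-\E(Z-t)_+$ exactly as a positive term, caused by the kink
at $t$, plus a negative term. We compare both terms with $\E[S\,1\{S>t\}]$, so
the law of $S$ is never approximated. For extremal coefficients, the
optimality condition evaluates the small-ball probability in the positive
term (Lemma~\ref{lem:self}). One test function with convex derivative shows
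that the negative term outweighs it (Lemmas~\ref{lem:tail}
and~\ref{lem:mills}).
\item As a by-product, the threshold for $t$ drops to $20$. The value chosen
in \cite{Yu}, which was not optimized, exceeds $10^{19}$.
\end{enumerate}

\subsection{Preliminaries}

For $\mathbf c=(c_1,\ldots,c_n)\in\mathbb R^n$, write
\[
S:=\sum_{i=1}^nc_iX_i,\qquad S_i:=S-c_iX_i .
\]
The law of $S$ does not depend on the signs of the $c_i$, so we take
$c_i\ge0$ in all the lemmas. We abbreviate $\E[U1_A]$ to $\E[U;A]$.

A maximizer of $\mathbf W_1$ is known to be a threshold function whose weights
are its own level-$1$ coefficients; see \cite[Thm.~2]{Yu}, where this is
credited to independent works of Yu and Heilman. We need the analogue for the
stop-loss problem. The use of $|\hat f_i|\le\E f$ to bound the weights also
occurs in \cite{FH}.

\begin{lem}[Self-consistency of extremal sums]\label{lem:self}
Let $t>0$. Suppose that $\mathbf c$ maximizes $\E(S-t)_+$ over the unit sphere
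of $\mathbb R^n$ and that the maximum is positive. Put $b:=\E[S;S>t]>0$. Then,
for every $i$,
\begin{equation}\label{eq:self}
c_i<1/t,\qquad \P(t-c_i<S_i\le t+c_i)=2bc_i .
\end{equation}
\end{lem}

\begin{IEEEproof}
Let $f:=1\{S>t\}$ and $a:=\E f>0$, so that $b>ta$. For any unit vector
$\mathbf c'$, with corresponding sum $S'$,
\[
\sum_ic_i'\hat f_i-ta=\E[f\cdot(S'-t)]\le\E(S'-t)_+\le\E(S-t)_+=b-ta,
\]
and equality holds for $\mathbf c'=\mathbf c$. Thus the linear form
$\sum_ic_i'\hat f_i$ attains its maximum $b$ on the sphere at $\mathbf c$,
which means that $\hat f_i=bc_i$ for all $i$. The two claims now follow from
$\hat f_i\le a$ and from $2\hat f_i=\P(S_i+c_i>t)-\P(S_i-c_i>t)$.
\end{IEEEproof}

\subsection{Organization}

Section~\ref{sec:main} states and proves the stop-loss comparison and the
identity $W(a)=J(a)$. Section~\ref{sec:open} asks for the best thresholds.

\section{Gaussian Optimality at Small Densities}\label{sec:main}

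The following are Theorems~4 and~5 of \cite{Yu}, with the constant $T_0$
there replaced by $20$.

\begin{thm}[Gaussian Stop-Loss Domination]\label{thm:stoploss}
If $n\ge1$, $\mathbf c\in\mathbb R^n$ is a unit vector, and $t\ge20$, then
\[
\E\Big(\sum_{i=1}^nc_iX_i-t\Big)_+<\E(Z-t)_+ .
\]
\end{thm}

\begin{thm}[Optimality of Hamming Balls]\label{thm:W}
Let $0<a\le\overline\Phi(20)$. Then $W(a)=J(a)$. Moreover,
$\mathbf W_1[f]<J(a)$ for every $n$ and every $f:\{\pm1\}^n\to\{0,1\}$ of
mean $a$.
\end{thm}

\subsection{A Stein identity for Rademacher sums}

Our first tool is the zero-bias coupling of Goldstein and Reinert \cite{GR},
written with the exact remainder of the trapezoidal rule. Yu \cite{YuK} applied
this coupling to $\E|S|$. There the kink is handled by the Berry--Esseen
theorem and the smooth part is bounded in absolute value. Here the sign of the
smooth part is essential.

\begin{lem}[Stein identity]\label{lem:stein}
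Let $F\in C^1(\mathbb R)$ be of class $C^3$ on both $(-\infty,k]$ and
$[k,\infty)$. Let $dF''$ be the signed measure that has density $F'''$ away
from $k$ and an atom $F''(k+)-F''(k-)$ at $k$. Then, with
$\sigma^2:=\sum_ic_i^2$,
\begin{equation}\label{eq:stein}
\E[\sigma^2F'(S)-SF(S)]
=\sum_{i=1}^n\frac{c_i}{4}\,\E\int\big(c_i^2-(x-S_i)^2\big)_+\,dF''(x).
\end{equation}
\end{lem}

\begin{IEEEproof}
For $s\in\mathbb R$ and $c\ge0$, two integrations by parts give
\[
\frac c4\int_{s-c}^{s+c}\big(c^2-(x-s)^2\big)\,dF''(x)
=c^2\,\frac{F'(s+c)+F'(s-c)}2-c\,\frac{F(s+c)-F(s-c)}2 .
\]
For $s=S_i$ and $c=c_i$, the right side is
$\E[c_i^2F'(S)-c_iX_iF(S)\mid S_i]$. Take expectations and sum over $i$.
\end{IEEEproof}

\subsection{Two estimates below the threshold}

The next lemma says that a Rademacher sum with mass above a level $\tau$ must
have much mass below it. It is similar in spirit to the local Chernoff
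inequalities of Keller and Klein \cite{KK}. Quadratic test functions and the
constant $e^2/2$ are familiar from work on the missing factor in Hoeffding's
inequality; see Bentkus \cite{Bentkus}.

\begin{lem}[Tail estimate]\label{lem:tail}
If $\sum_ic_i^2\le1$ and $\tau>0$, then
\[
\E[S;S>\tau]\le\frac{e^2}{2}\,\E\big[(\tau-S)e^{-\tau(\tau-S)};S\le\tau\big].
\]
\end{lem}

\begin{IEEEproof}
Let $\psi(y):=e^y$ for $y\le0$ and $\psi(y):=1+y+y^2/2$ for $y\ge0$. Then
$0<\psi'(y)\le\psi(y)\le e^y$, and $\psi''(y)=\min\{e^y,1\}$ is nondecreasing.
Put $H(x):=\psi(y)$, where $y=\tau(x-\tau)+2$. Since $H'>0$ and $dH''\ge0$,
Lemma~\ref{lem:stein} gives $\E[H'(S)-SH(S)]\ge0$. On the other hand,
\[
H'(x)-xH(x)=\tau\psi'(y)-x\psi(y)\le
\begin{cases}
(\tau-x)\psi(y)\le e^2(\tau-x)e^{-\tau(\tau-x)}, & x\le\tau,\\
x(\psi'(y)-\psi(y))=-xy^2/2\le-2x, & x>\tau.
\end{cases}
\]
Set $x=S$ and take expectations.
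\end{IEEEproof}

The second estimate involves only the Gaussian law. Define
\begin{equation}\label{eq:GR}
G(t):=\E(Z-t)_+=\phi(t)-t\overline\Phi(t),\qquad
R(x):=\frac{\Phi(x)}{\phi(x)}=\int_0^\infty e^{xs-s^2/2}\,ds .
\end{equation}
Note that $R'(x)=1+xR(x)$ and that all derivatives of $R$ are positive.

\begin{lem}[Mills-ratio estimate]\label{lem:mills}
If $t\ge20$, $\tau\ge t-1/t$, and $y\ge0$, then
\[
G(t)R'''(\tau-y)\ge6ye^{-\tau y}.
\]
\end{lem}

\begin{IEEEproof}
Differentiate the integral in \eqref{eq:GR} three times, substitute
$s=\tau-v$, discard $v<0$, and use $e^{yv}\ge eyv$. This gives
\[
R'''(\tau-y)=e^{\tau^2/2-\tau y}\int_{\mathbb R}(\tau-v)_+^3e^{yv-v^2/2}\,dv
\ge ye^{-\tau y}\,e^{\tau^2/2+1}\int_0^\infty(\tau-v)_+^3\,ve^{-v^2/2}\,dv .
\]
Here $\tau^2/2+1\ge t^2/2$. The probability density $ve^{-v^2/2}$ on
$(0,\infty)$ has mean $\sqrt{\pi/2}$, so by Jensen's inequality the last
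integral is at least $(\tau-\sqrt{\pi/2})^3\ge(t-3/2)^3$. Also, since
$e^{-s^2/2}\ge1-s^2/2$,
\[
G(t)=\phi(t)\int_0^\infty se^{-ts-s^2/2}\,ds
\ge\phi(t)\Big(\frac1{t^2}-\frac3{t^4}\Big).
\]
Hence the claim holds with $6$ replaced by
$\frac{t}{\sqrt{2\pi}}(1-\frac3{2t})^3(1-\frac3{t^2})$. This expression is
increasing for $t\ge20$ and equals $6.26\ldots$ at $t=20$.
\end{IEEEproof}

\subsection{Proof of stop-loss domination}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:stoploss}]
Fix $n$ and $t\ge20$, and write $G=G(t)>0$. By compactness, we may assume that
$\mathbf c$ maximizes $\E(S-t)_+$ over the unit sphere, with all $c_i\ge0$. If
the maximum is zero, there is nothing to prove. Otherwise \eqref{eq:self}
holds with $b=\E[S;S>t]>0$.

\medskip\noindent\emph{Step 1: The Stein equation.}
We use the standard solution of Stein's equation for $(x-t)_+$, which also
appears in \cite{Yu}:
\[
F(x):=\begin{cases}
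-GR(x), & x\le t,\\
(t+G)R(-x)-1, & x\ge t.
\end{cases}
\]
The branches agree at $t$ by \eqref{eq:GR}. Since $R'=1+xR$, both satisfy
\[
F'(x)-xF(x)=(x-t)_+-G .
\]
This equation shows that $F'$ is continuous and that $F''$ jumps by $1$ at
$t$. For $x>t$ we have $F'''(x)=-(t+G)R'''(-x)<0$. Thus, as measures,
\[
dF''\le\delta_t-GR'''(x)\,1\{x<t\}\,dx .
\]
Insert this into \eqref{eq:stein}. The kernel $(c_i^2-(x-S_i)^2)_+$ has height
$c_i^2$ and integral $4c_i^3/3$, and it is symmetric about $S_i$. When
$S_i\le t-c_i$, it vanishes for $x\ge t$. As $R'''$ is positive and convex,
Jensen's inequality yields
\begin{equation}\label{eq:main}
\E(S-t)_+-G\le\sum_{i=1}^n\Big(\frac{c_i^3}{4}\,\P(|S_i-t|<c_i)
-\frac{c_i^4}{3}\,\E[GR'''(S_i);S_i\le t-c_i]\Big).
\end{equation}

\medskip\noindent\emph{Step 2: Comparing both terms with $b$.}
Fix $i$ and put $\tau:=t-c_i$. By \eqref{eq:self}, we have
$\P(|S_i-t|<c_i)\le2bc_i$ and $\tau\ge t-1/t$. The event $\{S_i>\tau\}$
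contains $\{S>t\}$ and is independent of $X_i$, and $S>t-2c_i>0$ on it.
Therefore
\[
\E[S_i;S_i>\tau]=\E[S;S_i>\tau]\ge b .
\]
Now use Lemma~\ref{lem:mills}, and then Lemma~\ref{lem:tail} for the sum
$S_i$:
\[
\E[GR'''(S_i);S_i\le\tau]
\ge6\,\E\big[(\tau-S_i)e^{-\tau(\tau-S_i)};S_i\le\tau\big]
\ge\frac{12}{e^2}\,\E[S_i;S_i>\tau]\ge\frac{12}{e^2}\,b .
\]
Substituting into \eqref{eq:main} and using $e^2<8$, we conclude that
\[
\E(S-t)_+-\E(Z-t)_+\le\Big(\frac12-\frac4{e^2}\Big)\,b\sum_{i=1}^nc_i^4<0 .
\]
\end{IEEEproof}

\subsection{Consequence for level-$1$ Fourier weight}\label{sec:fourier}

The remaining deduction is essentially that of \cite{Yu}. We include it so
that the proof is complete.

\begin{IEEEproof}[Proof of Theorem~\ref{thm:W}]
We first check that $W$ extends continuously. Let $a,a'$ be dyadic and let $f$
have mean $a$. After adding dummy variables, we can change $f$ on a fraction
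$|a-a'|$ of the cube to get a Boolean function $g$ of mean $a'$. By the
triangle inequality and Bessel's inequality,
\[
\big|\sqrt{\mathbf W_1[f]}-\sqrt{\mathbf W_1[g]}\big|
\le\|f-g\|_2=\sqrt{|a-a'|}.
\]
Hence $|\sqrt{W(a)}-\sqrt{W(a')}|\le\sqrt{|a-a'|}$, and $W$ extends uniquely
to a continuous function on $[0,1]$.

Now let $a=\overline\Phi(t)$ with $t\ge20$, so that $J(a)=\phi(t)^2$. If $f$
has mean $a$, choose a unit vector $\mathbf c$ with
$\sum_ic_i\hat f_i=\sqrt{\mathbf W_1[f]}$. Theorem~\ref{thm:stoploss} and
\eqref{eq:GR} give
\[
\sqrt{\mathbf W_1[f]}=\E[fS]\le ta+\E(S-t)_+<t\overline\Phi(t)+G(t)=\phi(t).
\]
This is the strict inequality. It implies $W\le J$ at the dyadic points of
$(0,\overline\Phi(20)]$, and so on the whole interval by continuity.

For the lower bound, let $V_n:=n^{-1/2}\sum_{i=1}^nX_i$, and let
$f_n:=1\{V_n>t\}$ be the indicator of a Hamming ball. The $V_n$ are uniformly
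integrable, because $\E V_n^2=1$. So the central limit theorem gives
$\E f_n\to a$ and $\E[f_nV_n]\to\E[Z;Z>t]=\phi(t)$. By Cauchy--Schwarz,
$W(\E f_n)\ge\mathbf W_1[f_n]\ge(\E[f_nV_n])^2$. Letting $n\to\infty$ gives
$W(a)\ge J(a)$.
\end{IEEEproof}

\section{Open Problems}\label{sec:open}

We chose the constant $20$ to keep the computations short. It cannot be
replaced by $1.7$: for $\mathbf c=(\frac12,\frac12,\frac12,\frac12)$ one has
$\E(S-1.7)_+=0.01875$, whereas $G(1.7)=0.0182\ldots$.

\begin{problem}
What is the least threshold for which Theorem~\ref{thm:stoploss} holds? What
is the largest $a_0$ such that $W=J$ on $(0,a_0]$?
\end{problem}

\end{document}
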